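\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fr}{fr}

\title{The canonical genus of a knot is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that computes the canonical genus of an arbitrary knot in the $3$-sphere, and an algorithm that computes the free genus of a hyperbolic knot.
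\end{abstract}

\tableofcontents

\section{Introduction}

A Seifert surface for a knot $K\subseteq S^3$ is \emph{canonical} if it is produced by Seifert's algorithm from some diagram of $K$, and it is \emph{free} if its exterior is a handlebody.
Canonical surfaces are free.
Minimising the genus over all, over free, and over canonical Seifert surfaces therefore gives three invariants
\[
g(K)\le g_f(K)\le g_c(K),
\]
called the \emph{genus}, the \emph{free genus}, and the \emph{canonical genus} of $K$.
Both gaps can be arbitrarily large, by work of Moriah \cite{Moriah} and of Kobayashi and Kobayashi \cite{KK}.
The genus has been known to be computable since the work of Haken \cite{Haken} and Schubert \cite{Schubert} in 1961, but to our knowledge no algorithm has been given for either of the other two invariants.
Our main result settles the problem for the canonical genus (see Theorem~\ref{thm:canonical}).

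\begin{theoremintro}\label{thm:A}
There is an algorithm that takes as input a diagram of a knot $K$ and outputs $g_c(K)$.
\end{theoremintro}

In particular, one can decide whether a knot has a diagram on which Seifert's algorithm yields a surface of minimal genus.
For the free genus we prove the following (see Theorem~\ref{thm:free}).

\begin{theoremintro}\label{thm:B}
There is an algorithm that takes as input a diagram of a knot $K$, none of whose prime summands is a satellite knot, and outputs $g_f(K)$.
In particular, the free genus of a hyperbolic knot is computable.
\end{theoremintro}

We do not settle the problem of computing the free genus of a prime satellite knot.

The earlier results closest to Theorem~\ref{thm:A} are the following.
\begin{enumerate}
\item Morton \cite{Morton} bounds $2g_c(K)$ from below by the $z$-degree of the HOMFLYPT polynomial. This bound is computable, but it is not always sharp.
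\item Stoimenow describes the knots of canonical genus one \cite{Stoimenow1} and two \cite{Stoimenow2}.
\item Stoimenow \cite{Stoimenow1} and Brittenham \cite{Brittenham1} show that the diagrams of a given genus are obtained from finitely many by twisting pairs of oppositely oriented strands; see also \cite{STV}.
\end{enumerate}

The third result does not by itself give an algorithm, because the number of twists is unbounded.
For example, the standard diagram of the pretzel knot $P(p,q,r)$ has genus one for all odd $p$, $q$, and $r$.
To prove that $g_c(K)>g$, one has to rule out every value of several integer parameters at once.
These parameters need not be bounded in terms of $K$, since twists in different parts of a diagram can cancel.

We deal with this by proving that membership in such a \emph{twist family} is decidable (Theorem~\ref{thm:membership}).
The exteriors of the knots in a family are Dehn fillings of a single link exterior.
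We show that either a parameter is redundant, or making all the parameters large leaves a measurable trace in the geometric decomposition of the filled manifold.
Detecting long fillings by short geodesics and by singular fibres of high order, and inducting on the number of cusps, is an established method.
It is used by Rieck and Yamashita \cite{RY}, and in the recent algorithm, described in \cite{BD}, that decides whether one $3$-manifold is a Dehn filling of another.
In our problem the slopes are restricted to those of the form $1/n$.
Such fillings may create neither a short geodesic nor a singular fibre, and we then recover the twisting from the framing of a companion torus.

The free genus requires a different argument.
There are hyperbolic knots of free genus one and arbitrarily large volume \cite{Brittenham2}, and these cannot lie in finitely many twist families.
Moreover, free Seifert surfaces may be compressible, so that normal surface theory does not list them.
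We prove that, for every knot,
\[
g_f(K)=\min_F\bigl(h(M_F)-g(F)\bigr),
\]
where $F$ ranges over the \emph{incompressible} Seifert surfaces and $h(M_F)$ is the Heegaard genus of the exterior of $F$ (Proposition~\ref{prop:formula}).
When $K$ is hyperbolic, we evaluate the right-hand side using the methods of Lackenby \cite{LackenbyHeegaard}.

\paragraph{Conventions and notation.}
\begin{itemize}
\item Manifolds are compact, orientable, and PL. Seifert surfaces are connected.
\item We write $N(\cdot)$ for a closed regular neighbourhood, and $E(K)$ for the exterior of a knot $K$.
\item Two knots are \emph{equivalent} if their exteriors are homeomorphic. By \cite{GL}, this means that they are isotopic up to mirror image, so equivalent knots have the same three genera.
\item A $3$-manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume.
\item For slopes $\alpha$ and $\beta$ on a torus, $\Delta(\alpha,\beta)$ is their geometric intersection number.
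\end{itemize}

\section{Submanifolds of the 3-sphere}

\subsection{Geometric decompositions}
\label{sec:jsj}

Let $X$ be an irreducible link exterior in $S^3$, other than a solid torus or $T^2\times[0,1]$.
By the theorems of Jaco--Shalen, Johannson, and Thurston, there is a minimal family of incompressible tori that cuts $X$ into hyperbolic and Seifert fibred \emph{pieces}, and this family of \emph{JSJ tori} is unique up to isotopy.
We refer to \cite[Chapter~1]{AFW} for the general theory, and to \cite{Budney} for link exteriors.

Every closed connected surface in $S^3$ is orientable and separating.
Hence the graph dual to the JSJ tori is a tree.
For the same reason, the base of a Seifert piece is planar, and it is not a disc with two cone points of order $2$.
The base therefore has negative orbifold Euler characteristic, and the Seifert fibration is unique up to isotopy.
If two Seifert pieces meet along a JSJ torus, then their fibres have different slopes on it.

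We also use the standard converse.
Suppose that a knot exterior is cut by tori into hyperbolic manifolds, Seifert fibred spaces over orbifolds of negative Euler characteristic, and copies of $T^2\times[0,1]$.
Then its JSJ decomposition is obtained by collapsing the copies of $T^2\times[0,1]$, and then deleting each torus along which two Seifert fibrations have the same fibre slope.

Let $T$ be a boundary component of a piece $Q$.
We define a seminorm $\norm{\cdot}_Q$ on $H_1(T)$ as follows.
If $Q$ is hyperbolic, it is the Euclidean length on a cross-section of the cusp, rescaled to have area $1$.
If $Q$ is Seifert fibred, it is the absolute value of the algebraic intersection number with the fibre.

\begin{definition}[Three invariants of a knot exterior]
Let $E$ be the exterior of a non-trivial knot.
\begin{itemize}
\item Let $\sys(E)$ be the least length of a closed geodesic in a hyperbolic piece of $E$, or $1$ if there is no hyperbolic piece.
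\item Let $\ord(E)$ be the largest order of a singular fibre in a Seifert piece of $E$, or $1$ if there is no singular fibre.
\item For a JSJ torus $T$, let $Q_T$ be the piece adjacent to $T$ on the side containing $\partial E$. The other side of $T$ is a knot exterior, and we let $\ell_T$ be the slope on $T$ that is null-homologous in it. Let $\fr(E)$ be the maximum of $\norm{\ell_T}_{Q_T}$ over all JSJ tori, or $0$ if there are none.
\end{itemize}
\end{definition}

These numbers depend only on the homeomorphism type of $E$, by Mostow--Prasad rigidity and the uniqueness statements above.

We need the following effective form of the hyperbolic Dehn filling theorem.
It is due to Hodgson and Kerckhoff \cite{HK}; we state, with weaker constants, the version in \cite[Theorem~5.17 and Corollary~6.13]{FPS}.

\begin{theorem}[Long fillings have short cores]
\label{thm:filling}
Let $Q$ be a hyperbolic $3$-manifold, and let $s_1,\ldots,s_m$, with $m\ge1$, be slopes on distinct boundary components of $Q$.
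Define $L>0$ by $L^{-2}=\sum_j\norm{s_j}_Q^{-2}$.
If $L\ge8$, then the Dehn filling of $Q$ along these slopes is hyperbolic, and it contains a closed geodesic of length less than $2\pi/(L^2-29)$.
\end{theorem}

\subsection{Algorithms for Haken manifolds}

We collect the known algorithms that we use as subroutines.
Manifolds are given by triangulations.

\begin{theorem}[Standard algorithms]
\label{thm:standard}
There are algorithms for the following tasks.
\begin{enumerate}
\item Deciding whether a $3$-manifold is irreducible, finding a compressing disc for a two-sided surface or a boundary component when one exists, and recognising compression bodies \cite{JT,Matveev}.
\item Deciding whether two irreducible $3$-manifolds with non-empty boundary are homeomorphic \cite[Chapter~6]{Matveev}.
\item Finding the JSJ decomposition of an irreducible link exterior, together with the fibre slopes and the orders of the singular fibres of its Seifert pieces \cite{JT}.
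\item Finding the hyperbolic structure of a hyperbolic $3$-manifold with non-empty boundary, as a decomposition into ideal polyhedra with algebraic coordinates \cite{Manning,Kuperberg,LackenbySplitting}.
\item Given the exterior $E$ of a hyperbolic knot and an integer $G$, producing a finite list of incompressible Seifert surfaces that contains, up to homeomorphism of $E$, all those of genus at most $G$; see \cite{JO} and \cite[Section~6.3]{Matveev}.
\end{enumerate}
\end{theorem}

From the polyhedra in the fourth item, one can compute the norms $\norm{\cdot}_Q$ to any precision.
One can also compute a positive lower bound for the lengths of closed geodesics.
Indeed, every closed geodesic meets the complement of a union of disjoint embedded cusp neighbourhoods, and the polyhedra give a lower bound for the injectivity radius on this compact set.
Thus, given $E$, we can compute $\ord(E)$, a positive lower bound for $\sys(E)$, and an upper bound for $\fr(E)$.

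\subsection{Heegaard genus}
\label{sec:heegaard}

By a \emph{region} we mean a compact connected $3$-dimensional submanifold of $S^3$ with non-empty connected boundary.
Regions are irreducible by Alexander's theorem.
A properly embedded disc separates a region if and only if its boundary separates the boundary of the region.
Therefore, cutting a region along a disc yields one or two regions.

We write $h(M)$ for the Heegaard genus of a region $M$.
We have $h(M)\ge g(\partial M)$, with equality if and only if $M$ is a handlebody.
More generally, there are $h(M)-g(\partial M)$ disjoint properly embedded arcs in $M$ whose exterior is a handlebody; they come from the cores of the $1$-handles of the compression body containing $\partial M$.

Haken's lemma, in the version for discs \cite[Lemma~1.1]{CG}, has the following standard consequence.

\begin{lemma}[Cutting along a disc]
\label{lem:disc}
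Let $D$ be a disc properly embedded in a region $M$.
If cutting along $D$ yields one region $M'$, then $h(M)=h(M')+1$.
If it yields two regions $M_1$ and $M_2$, then $h(M)=h(M_1)+h(M_2)$.
\end{lemma}

\begin{definition}[Block decomposition]
A \emph{block decomposition} of a region $M$ consists of disjoint closed connected surfaces $C_1,\ldots,C_m$ in the interior of $M$, which cut $M$ into $m+1$ \emph{blocks}, together with Heegaard surfaces $H_0,\ldots,H_m$, one for each block.
Its \emph{genus} is
\[
\sum_{j=0}^m g(H_j)-\sum_{j=1}^m g(C_j).
\]
\end{definition}

Amalgamating Heegaard splittings of genera $g_1$ and $g_2$ along a connected separating surface $C$ gives a Heegaard splitting of genus $g_1+g_2-g(C)$; see \cite{Schultens}.
Consequently, the genus of every block decomposition of $M$ is at least $h(M)$.

\section{Twist families}

\subsection{Definition of a twist family}

\begin{definition}[Twist family]
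A \emph{twist family} is a link $K_0\cup c_1\cup\dots\cup c_k$ in $S^3$, where $K_0$ is a knot, $c_1\cup\dots\cup c_k$ is an unlink, and each $c_i$ has linking number zero with $K_0$.
We call the components $c_i$ the \emph{circles} of the family.
\end{definition}

Throughout this section, $X$ denotes the exterior of such a link, and $\mu_i$ and $\lambda_i$ denote the meridian and the longitude of $c_i$.
Since all linking numbers vanish, $\lambda_i$ is null-homologous in $X$.
It is the only slope on $\partial N(c_i)$ with this property.

For $n\in\ZZ^k$, let $X(n)$ be the result of filling each $\partial N(c_i)$ along $\mu_i+n_i\lambda_i$.
This is the exterior of a knot $K(n)\subseteq S^3$.
The knot $K(n)$ is obtained from $K_0$ by choosing disjoint discs bounded by the circles, and performing $-n_i$ full twists along the $i$-th disc.
We call the knots $K(n)$ the \emph{members} of the family.

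Performing the twists along the $i$-th disc alone, and then erasing $c_i$, gives a twist family with $k-1$ circles.
Its members are exactly the knots $K(n)$ with the chosen value of $n_i$.
We call it a \emph{specialisation} of the original family.

\subsection{Overview of the argument}

Given a non-trivial knot $K$, we wish to decide whether it is equivalent to a member of a given family.
It is enough to bound \emph{one} of the parameters, since we can then pass to finitely many specialisations and use induction on $k$.

The effect of a large parameter $n_i$ depends on the piece of $X$ that contains $\partial N(c_i)$.
In a hyperbolic piece, it creates a short geodesic.
In a Seifert piece, it creates a singular fibre of high order, unless the fibre slope is $\lambda_i$.
In this last case, the filling only changes the way in which the pieces are glued together.
We will see that the parameter is then either redundant or, once all circles are of this kind, detected by the invariant $\fr$.

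\subsection{Longitudinal circles}

Suppose that $k\ge1$ and that $X$ is irreducible.
Then $X$ is not a solid torus, as its boundary is disconnected, and it is not $T^2\times[0,1]$, as $\lambda_1$ is null-homologous.
So the discussion in Section~\ref{sec:jsj} applies to $X$.

\begin{definition}[Longitudinal circle]
The circle $c_i$ is \emph{longitudinal} if $\partial N(c_i)$ lies in a Seifert piece of $X$ whose fibre slope on this torus is $\lambda_i$.
We then denote this piece by $P_i$.
\end{definition}

\begin{lemma}[Redundant parameters]
\label{lem:redundant}
Suppose that $X$ is reducible, or that $X$ is irreducible and some longitudinal circle $c_i$ is such that $P_i$ contains a second component of $\partial X$.
Then every member of the family is equivalent to a member $K(n')$ for which some coordinate of $n'$ is zero.
\end{lemma}
\begin{proof}
If $X$ is reducible, then there is a ball in $S^3$ that misses $K_0$, has boundary disjoint from the link, and contains at least one circle.
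The circles in this ball form an unlink, so the surgeries on them turn the ball into a ball.
Hence $X(n)$ does not depend on the corresponding coordinates of $n$.

In the second case, let $A\subseteq P_i$ be a vertical annulus joining $\partial N(c_i)$ to another component $T$ of $\partial X$.
Twisting along $A$ is a homeomorphism of $X$.
It acts on $\partial N(c_i)$ and on $T$ by Dehn twists along the two curves of $\partial A$, and it fixes the rest of $\partial X$.
A suitable power sends $\mu_i+n_i\lambda_i$ to $\mu_i$.

If $T=\partial N(K_0)$, then no other filling slope is affected.
If $T=\partial N(c_j)$, then $A\cap T$ is homologous in $X$ to $\pm\lambda_i$, so it is null-homologous and has slope $\lambda_j$.
The slope $\mu_j+n_j\lambda_j$ is then sent to a slope of the form $\mu_j+n_j'\lambda_j$.
In both cases we obtain a homeomorphism $X(n)\to X(n')$ with $n_i'=0$.
\end{proof}

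We call a twist family with $k\ge1$ \emph{reduced} if neither hypothesis of Lemma~\ref{lem:redundant} holds.

\begin{lemma}[Filling a longitudinal circle]
\label{lem:longitudinal}
Let $c_i$ be a longitudinal circle of a reduced twist family.
For every integer $n_i$, the filling of $P_i$ along $\mu_i+n_i\lambda_i$ is homeomorphic to $R\times S^1$, where $R$ is a planar surface with at least two boundary components.
The fibration of $P_i$ extends over the filling.
\end{lemma}
\begin{proof}
The base of $P_i$ is orientable, so we can orient the fibres coherently.
Any pair of distinct regular fibres can be moved to any other through such pairs.
Hence all these pairs have the same linking number in $S^3$.
This number is zero, as we see by taking two parallel copies of $\lambda_i$.

Suppose that $\gamma$ is a singular fibre of order $p\ge2$.
A regular fibre on $\partial N(\gamma)$ runs $p$ times along the longitude of $\gamma$ and $q$ times along its meridian, with $q$ coprime to $p$.
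Two such fibres have linking number $\pm pq\ne0$, which is a contradiction.

Therefore $P_i$ is a circle bundle over a planar surface of negative Euler characteristic.
Since $\Delta(\mu_i+n_i\lambda_i,\lambda_i)=1$, the filling caps off one boundary component of the base and creates no singular fibre.
\end{proof}

\subsection{Bounding a parameter}

\begin{proposition}[One parameter is bounded]
\label{prop:bound}
There is an algorithm that takes as input a non-trivial knot $K$ and a twist family with $k\ge1$ circles, and outputs an integer $N$ with the following property.
If $K$ is equivalent to a member of the family, then it is equivalent to a member $K(n)$ with $\min_i|n_i|\le N$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:standard}, we can decide whether the family is reduced and, if it is, which circles are longitudinal.
If it is not reduced, we output $N=0$, by Lemma~\ref{lem:redundant}.
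Assume from now on that it is reduced, and let $E=E(K)$.
We compute an integer $N$ such that $X(n)$ is not homeomorphic to $E$ whenever $|n_i|>N$ for all $i$.

\paragraph{When some circle is not longitudinal.}
Let $c_i$ be a circle that is not longitudinal, and let $Q$ be the piece containing $\partial N(c_i)$.
Then $\norm{\lambda_i}_Q>0$, and
\[
\norm{\mu_i+n_i\lambda_i}_Q\ge|n_i|\,\norm{\lambda_i}_Q-\norm{\mu_i}_Q.
\]
Using Theorem~\ref{thm:filling}, we can therefore compute $N$ so that the following hold whenever $|n_i|>N$ for all $i$.
\begin{enumerate}
\item Each hyperbolic piece adjacent to a circle remains hyperbolic after filling, and then contains a closed geodesic shorter than $\sys(E)$.
\item For each non-longitudinal circle adjacent to a Seifert piece, the fibration extends over the filling solid torus, and the core becomes a singular fibre of order greater than $\max\{2,\ord(E)\}$.
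\end{enumerate}

Fix such an $n$, and consider the filled pieces.
Each has non-empty boundary, since each piece of $X$ meets $\partial N(K_0)$ or a JSJ torus.
The pieces adjacent to longitudinal circles are adjacent to no other circle, and their fillings are described by Lemma~\ref{lem:longitudinal}.
In any other Seifert piece that is filled, some boundary components of the base are replaced by cone points of order at least $3$.
The new base is planar, has non-empty boundary, has at least three boundary components and cone points in total, and is not a disc with two cone points of order $2$.
So its orbifold Euler characteristic is negative.

The converse statement in Section~\ref{sec:jsj} now describes the JSJ decomposition of $X(n)$.
Each filled hyperbolic piece is a piece of $X(n)$, and each singular fibre of a filled Seifert piece is a singular fibre of a piece of $X(n)$.
At least one circle is not longitudinal, so $\sys(X(n))<\sys(E)$ or $\ord(X(n))>\ord(E)$.
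Hence $X(n)$ is not homeomorphic to $E$.

\paragraph{When every circle is longitudinal.}
By Lemma~\ref{lem:longitudinal}, the JSJ tori of $X$ are incompressible in $X(n)$ for every $n$, and in particular in $X(0)=E(K_0)$.
Root the JSJ tree of $X$ at the piece containing $\partial N(K_0)$.
This piece is none of the $P_j$, because the family is reduced.
Choose $i$ so that $P_i$ is as far from the root as possible.
Let $T$ be the boundary component of $P_i$ that faces the root, and let $Q$ be the piece on the other side of $T$.

Since $T$ is incompressible in $E(K_0)$, it splits $S^3$ into a knotted solid torus $V$ containing $K_0$ and a knot exterior $B$.
By the choice of $i$, the only circle in $B$ is $c_i$.
Let $f$ be the fibre slope of $P_i$ on $T$.
It is isotopic in $S^3$ to $c_i$, so it is unknotted.
Every slope on the boundary of a knotted solid torus, apart from the meridian, is a non-trivial knot.
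Thus $f$ is the meridian of $V$.

If $Q$ were one of the $P_j$, then the same reasoning would show that its fibre slope on $T$ is the meridian of $V$.
This is impossible, since adjacent Seifert pieces have different fibre slopes.
Hence $Q$ is adjacent to no circle, and it is unaffected by the fillings.
Moreover, $\norm{f}_Q>0$: either $Q$ is hyperbolic, or its fibre slope differs from $f$.

Let $\ell$ be the slope on $T$ that is null-homologous in $B$, so that $\Delta(\ell,f)=1$.
In $X(n)$, the side of $T$ away from the root is the manifold $B(n_i)$ obtained from $B$ by surgery on $c_i$.
Twisting along a vertical annulus in $P_i$ from $\partial N(c_i)$ to $T$ gives a homeomorphism $B\to B(n_i)$.
Its restriction to $T$ is the $n_i$-th power of a Dehn twist along $f$, of a handedness that does not depend on $n$.
Orienting $f$ suitably, we see that the null-homologous slope of $B(n_i)$ is $\ell+n_if$.

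We claim that $T$ is a JSJ torus of $X(n)$, except for at most one value of $n_i$, which we can compute.
If the filling of $P_i$ is not $T^2\times[0,1]$, then its fibre slope on $T$ is still $f$, and there is no exception.
Otherwise, let $Q'$ be the piece of $X$ adjacent to $P_i$ on the side away from the root.
It is adjacent to no circle.
The torus $T$ can fail to be a JSJ torus only if $Q$ and $Q'$ are both Seifert fibred and their fibres agree across the product.
Let $f'$ be the fibre slope of $Q'$, transported to $T$ across the product when $n_i=0$; we have $f'\ne f$.
For general $n_i$, the transported slope is the image of $f'$ under the $n_i$-th power of the Dehn twist along $f$.
These images are pairwise distinct, and at most one of them is the fibre slope of $Q$.
This proves the claim.

For every other value of $n_i$, the piece of $X(n)$ adjacent to $T$ on the side of the root is $Q$ itself if $Q$ is hyperbolic.
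If $Q$ is Seifert fibred, it is a Seifert piece with the same fibre slope on $T$.
In both cases
\[
\fr(X(n))\ge\norm{\ell+n_if}_Q\ge|n_i|\,\norm{f}_Q-\norm{\ell}_Q.
\]
We choose $N$ so that $|n_i|>N$ excludes the exceptional value and makes the right-hand side greater than $\fr(E)$.
\end{proof}

\begin{theorem}[Membership in a twist family]
\label{thm:membership}
There is an algorithm that takes as input a non-trivial knot $K$ and a twist family, and decides whether $K$ is equivalent to a member of the family.
\end{theorem}
\begin{proof}
We use recursion on the number $k$ of circles.
If $k=0$, we test whether $E(K)$ and $E(K_0)$ are homeomorphic, using Theorem~\ref{thm:standard}.
If $k\ge1$, we compute the integer $N$ of Proposition~\ref{prop:bound}.
We then run the algorithm on each of the $k(2N+1)$ specialisations obtained by choosing an index $i$ and a value $n_i$ with $|n_i|\le N$.
By Proposition~\ref{prop:bound}, the answer is positive if and only if it is positive for one of these.
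\end{proof}

\section{Free Seifert surfaces}

\subsection{A formula for the free genus}

For a Seifert surface $F$, let $M_F$ be the closure of $S^3\setminus N(F)$.
This is a region whose boundary has genus $2g(F)$.
Define
\[
\varphi(F)=h(M_F)-g(F).
\]
Then $\varphi(F)\ge g(F)$, with equality if and only if $F$ is free.

\begin{proposition}[Free genus and incompressible surfaces]
\label{prop:formula}
For every knot $K$, the free genus $g_f(K)$ is the minimum of $\varphi(F)$ over the incompressible Seifert surfaces $F$ for $K$.
\end{proposition}
\begin{proof}
We use the following observation in both directions.
Suppose that $F_1$ is obtained from a Seifert surface $F$ by compressing along a disc $D$, so that $F$ is recovered by adding a tube to $F_1$ along an arc $a$.
Then $N(F)\cup N(D)$ is a regular neighbourhood of $F_1\cup a$.
Hence cutting $M_F$ along $D$ gives the exterior of $F_1\cup a$.

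\paragraph{Adding tubes.}
We first recall the familiar construction showing that $g_f(K)\le\varphi(F)$ for every Seifert surface $F$.
Choose $t=h(M_F)-2g(F)$ disjoint arcs in $M_F$ whose exterior is a handlebody.
As $\partial M_F$ is connected, we can move all their endpoints to the positive side of $F$.
Adding tubes along the arcs then gives an orientable surface $F'$ of genus $g(F)+t=\varphi(F)$.
By the observation, cutting $M_{F'}$ along the meridian discs of the tubes gives a handlebody.
So $F'$ is free.

\paragraph{Compressing.}
Let $F$ be a compressible Seifert surface, and let $D$, $F_1$, and $a$ be as above.
Let $F_*$ be the component of $F_1$ bounded by $K$; it has smaller genus than $F$.
We show that $\varphi(F_*)\le\varphi(F)$.

Suppose first that $\partial D$ does not separate $F$, so that $F_*=F_1$ has genus $g(F)-1$.
Cutting $M_F$ along $D$ gives the exterior $Z$ of $a$ in $M_{F_*}$.
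By Lemma~\ref{lem:disc}, we have $h(Z)=h(M_F)-1$.
The region $M_{F_*}$ is obtained by attaching a $2$-handle to $Z$, so a Heegaard surface for $Z$ is also one for $M_{F_*}$.
Therefore
\[
\varphi(F_*)\le\bigl(h(M_F)-1\bigr)-\bigl(g(F)-1\bigr)=\varphi(F).
\]

Suppose now that $\partial D$ separates $F$.
Then $F_1=F_*\sqcup C$, where $C$ is a closed surface of genus $g(F)-g(F_*)$.
The exterior of $F_1$ has two components: a region $Y$, on the side of $C$ away from $F_*$, and a manifold $Z_0$ with two boundary components.
The arc $a$ joins these two boundary components, and its exterior $Z$ in $Z_0$ is a region.
Cutting $M_F$ along $D$ gives $Z\sqcup Y$, so $h(M_F)=h(Z)+h(Y)$ by Lemma~\ref{lem:disc}.
As before, $Z_0$ has a Heegaard surface of genus $h(Z)$.
The surface $C$ cuts $M_{F_*}$ into copies of $Z_0$ and $Y$.
By amalgamation,
\[
h(M_{F_*})\le h(Z)+h(Y)-g(C)=h(M_F)-g(F)+g(F_*),
\]
which is the required inequality.

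To conclude, start from a free Seifert surface of genus $g_f(K)$.
Compress it repeatedly, discarding closed components.
This ends with an incompressible Seifert surface $F$ such that $\varphi(F)\le g_f(K)$.
\end{proof}

\subsection{Heegaard genus of the exterior of a Seifert surface}

Lackenby \cite{LackenbyHeegaard} gives an algorithm for the Heegaard genus of a simple $3$-manifold with non-empty boundary.
It does not apply directly to $M_F$, which may contain essential discs and annuli.
Instead, we carry out his argument inside the exterior of the knot.
We need the following ingredients; the first part rests on work of Rubinstein and Stocking.

\begin{theorem}[{\cite[Sections~2 and~4]{LackenbyHeegaard}}]
\label{thm:lackenby}
Given the exterior $E$ of a hyperbolic knot, one can construct an ideal triangulation $\mathcal T$ of $E$ with the following properties.
\begin{enumerate}
\item Suppose that a generalised Heegaard splitting of $E$ has strongly irreducible thick surfaces, and incompressible thin surfaces without sphere components. Then it can be isotoped so that the thin surfaces are normal, and each component of a thick surface is normal or almost normal.
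\item For every integer $h$, there are finitely many closed connected normal or almost normal surfaces of genus at most $h$ up to normal isotopy, and there is an algorithm that lists them.
\end{enumerate}
\end{theorem}

\begin{proposition}[Computing the Heegaard genus of $M_F$]
\label{prop:heegaard}
There is an algorithm that takes as input the exterior $E$ of a hyperbolic knot and an incompressible Seifert surface $F$, and outputs $h(M_F)$.
\end{proposition}
\begin{proof}
Cut $M_F$ along compressing discs for its boundary for as long as possible.
By Lemma~\ref{lem:disc}, it suffices to compute $h(Y)$ for each resulting region $Y$ that is not a ball.
We regard $Y$ as a submanifold of the interior of $E$ that misses $F$.

The surface $\partial Y$ is incompressible in $M_F$, which is recovered from these regions by attaching $1$-handles.
It is therefore incompressible in $E$, because $F$ is incompressible.
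So every closed incompressible surface in $Y$ is incompressible in $E$.
No such surface is a torus: an incompressible torus in $E$ is parallel to $\partial E$, and must meet $F$.

\paragraph{A small block decomposition.}
Let $h=h(Y)$.
A minimal genus Heegaard splitting of $Y$ is irreducible.
By \cite{ST} (see also \cite[Section~3]{LackenbyHeegaard}), it is the amalgamation of a generalised Heegaard splitting with strongly irreducible thick surfaces and incompressible thin surfaces, none with a sphere component.
Choose a generalised Heegaard splitting of the same kind for the closure of $E\setminus Y$, and join the two along $\partial Y$.
The result satisfies the hypotheses of the first part of Theorem~\ref{thm:lackenby}.
After an isotopy, then, $\partial Y$ is normal, and $Y$ has a block decomposition of genus $h$ in which the surfaces $C_j$ are normal and incompressible, and the surfaces $H_j$ are normal or almost normal.

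Suppose that one of the two compression bodies adjacent to some $H_j$ is a product.
Then $H_j$ is incompressible, so the other is a product as well.
We delete $H_j$, together with a boundary component of its block that is not $\partial Y$.
This leaves a block decomposition of the same genus.
We may thus assume that none of the $2(m+1)$ compression bodies is a product.

Every block has a boundary component of genus at least $2$, so every $H_j$ has genus at least $2$.
Each compression body $W$ therefore satisfies $\frac12\bigl(\chi(\partial_-W)-\chi(\partial_+W)\bigr)\ge1$.
Summing over all of them gives
\[
2(m+1)\le-\sum_{j=0}^m\chi(H_j)+\sum_{j=1}^m\chi(C_j)+\tfrac12\chi(\partial Y)=2h-1-g(\partial Y),
\]
so $m+1\le h$.

The blocks are arranged in a tree, and the genus of a Heegaard surface is at least that of each boundary component of its block.
Root the tree at the block of $H_j$, and pair each other Heegaard surface with the boundary component of its block that faces the root.
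The formula for the genus of the decomposition then gives $g(H_j)\le h$.
It follows that $\partial Y$ and the surfaces $C_j$ also have genus at most $h$.

\paragraph{The algorithm.}
Compute an upper bound $h_0$ for $h(Y)$ from a triangulation of $Y$.
Consider the following configurations in $\mathcal T$:
\begin{itemize}
\item a closed normal surface with at most $h_0$ components, each of genus at most $h_0$, one of which bounds a region $Y'\subseteq E$ containing all the others;
\item in each of the blocks into which this surface cuts $Y'$, a closed connected normal or almost normal surface of genus at most $h_0$.
\end{itemize}
By the second part of Theorem~\ref{thm:lackenby}, there are finitely many configurations up to normal isotopy, and we can list them.
Using Theorem~\ref{thm:standard}, we keep those that are block decompositions and for which $Y'$ is homeomorphic to $Y$.
Each of these has genus at least $h(Y)$, by Section~\ref{sec:heegaard}, and we have just shown that one of them has genus $h(Y)$.
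We output the least genus that occurs.
\end{proof}

\section{Computing the genera}

\subsection{Diagrams of bounded genus}

Let $D$ be a knot diagram on $S^2$ with $c$ crossings and $s$ Seifert circles.
The surface given by Seifert's algorithm has genus $g(D)=(c-s+1)/2$.

At a crossing of $D$, exactly two of the four corners are bounded by one incoming and one outgoing edge.
They are opposite each other, and they are the corners cut off by the two Seifert circles at the crossing.
By a \emph{row} we mean a sequence of crossings in which consecutive ones are joined by bigons occupying such corners.
The two strands of a row are oppositely oriented, and each of its bigons is bounded by a Seifert circle.
Changing the length of a non-empty row by an even number, so that it stays non-empty, changes $c$ and $s$ by the same amount.
It therefore preserves the genus of the diagram.

We associate to $D$ a twist family $\mathcal F(D)$.
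At each crossing, we choose one of the two corners above, and add a small circle around its two edges.
The members of $\mathcal F(D)$ are the knots obtained by replacing each crossing with a row having an arbitrary odd signed number of half-twists.
In particular, every member of $\mathcal F(D)$ has canonical genus at most $g(D)$.

The next statement is the finiteness theorem of Stoimenow \cite{Stoimenow1} and Brittenham \cite{Brittenham1}, with the linear bound of \cite{STV}.
We include the short proof, as we need this exact form.

\begin{proposition}[Finitely many families in each genus]
\label{prop:generators}
Let $K$ be a non-trivial knot, and let $G\ge1$.
Then $g_c(K)\le G$ if and only if $K$ is equivalent to a member of $\mathcal F(D_0)$, for some knot diagram $D_0$ with $g(D_0)\le G$ and at most $12G-6$ crossings.
\end{proposition}
\begin{proof}
We have already seen that the condition is sufficient.
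Conversely, among the diagrams of $K$ of genus at most $G$, let $D$ have the fewest crossings.
Removing a nugatory crossing lowers both $c$ and $s$ by one, so $D$ has no nugatory crossings.

Let $\Gamma$ be the graph with a vertex for each Seifert circle of $D$ and an edge for each crossing.
It is connected, and its first Betti number is $2g(D)\ge2$.
An edge that separates $\Gamma$ corresponds to a nugatory crossing, so there are no such edges.
In particular, every vertex has valence at least $2$.

Consider a Seifert circle of valence $2$.
If its two crossings were on opposite sides of it, then both would be separating edges of $\Gamma$.
Hence they are on the same side, and the other side is a bigon of $D$.
So each maximal path in $\Gamma$ whose interior vertices have valence $2$ corresponds to a row, and these rows partition the crossings.
Suppressing the vertices of valence $2$ gives a graph with all valences at least $3$.
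This graph has at most $3(2g(D)-1)\le6G-3$ edges, so there are at most $6G-3$ rows.

Let $D_0$ be obtained by shortening each row to one or two crossings, preserving the parity of its length.
Then $D_0$ is a knot diagram with $g(D_0)=g(D)$ and at most $12G-6$ crossings.
The signed number of half-twists in a row of $D$ is odd if the length is odd, and is a sum of two odd numbers otherwise.
Hence $K$ is a member of $\mathcal F(D_0)$.
\end{proof}

\subsection{The two algorithms}

We can now solve the two problems from the introduction.

\begin{problem}[\textsc{Canonical genus}]\mbox{}\\
\textbf{Input:} a diagram $D$ of a knot $K$.\\
\textbf{Output:} the integer $g_c(K)$.
\end{problem}

\begin{theorem}[The canonical genus is computable]
\label{thm:canonical}
There is an algorithm that solves \textsc{Canonical genus}.
\end{theorem}
\begin{proof}
We first test whether $\partial E(K)$ is compressible.
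If it is, then $K$ is trivial and we output $0$.
Otherwise, we consider $G=1,2,\ldots$ in turn.
For each $G$, we list the finitely many knot diagrams $D_0$ with $g(D_0)\le G$ and at most $12G-6$ crossings.
We apply Theorem~\ref{thm:membership} to $K$ and to each family $\mathcal F(D_0)$, and we output the first $G$ for which some answer is positive.
By Proposition~\ref{prop:generators}, this value is $g_c(K)$, and it is reached no later than $G=g(D)$.
\end{proof}

\begin{problem}[\textsc{Free genus}]\mbox{}\\
\textbf{Input:} a diagram $D$ of a knot $K$, none of whose prime summands is a satellite knot.\\
\textbf{Output:} the integer $g_f(K)$.
\end{problem}

\begin{theorem}[The free genus is computable without satellite summands]
\label{thm:free}
There is an algorithm that solves \textsc{Free genus}.
\end{theorem}
\begin{proof}
The free genus is additive under connected sum \cite{Ozawa}, and the prime summands of $K$ can be found algorithmically \cite{Schubert}.
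It therefore suffices to compute $g_f(J)$ for each prime summand $J$.
Note that $g_f(J)\le g_f(K)\le g(D)$.
By assumption, $J$ is a torus knot or a hyperbolic knot, and Theorem~\ref{thm:standard} tells us which.

If $J$ is the $(p,q)$-torus knot, with $p,q\ge2$ up to mirror image, then $p$ and $q$ are the orders of the singular fibres of $E(J)$.
The fibre surface of $J$ is free and has minimal genus, so $g_f(J)=(p-1)(q-1)/2$.

Suppose that $J$ is hyperbolic.
By Proposition~\ref{prop:formula}, $g_f(J)$ is the least value of $\varphi(F)$ over the incompressible Seifert surfaces $F$ for $J$.
A surface attaining this value satisfies $g(F)\le\varphi(F)\le g(D)$.
We list the incompressible Seifert surfaces of genus at most $g(D)$ using Theorem~\ref{thm:standard}, compute $\varphi$ for each of them using Proposition~\ref{prop:heegaard}, and output the minimum.
\end{proof}

\end{document}
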